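\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage{hyperref}

\DeclareRobustCommand{\Le}{\text{\rotatebox[origin=c]{180}{$\Gamma$}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[Total positivity for orthogonal Grassmannians]
{Total positivity for orthogonal Grassmannians, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam and Williams proved that the totally non-negative cells in the open
Schubert cell of the even orthogonal Grassmannian are in bijection with
atomic preference functions. We give a short proof that their map is a
bijection, starting from the definition of a $\Le$-diagram and making no use
of forbidden patterns. Each row of a diagram acts on a word, and we show that
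this action can be undone in exactly two ways. The same description of rows
gives short proofs of their pattern avoidance theorems in types $B$ and $D$,
and of their count of cells in type $B$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The totally non-negative part $(G/P)_{\geq 0}$ of a flag variety was defined
by Lusztig \cite{Lus} and decomposed into cells by Rietsch \cite{Rie}. Marsh
and Rietsch \cite{MR}, building on work of Deodhar \cite{Deo}, parametrized
the cells using positive distinguished subexpressions of reduced words. For
the ordinary Grassmannian these subexpressions are Postnikov's $\Le$-diagrams
\cite{Pos}: fillings of Young diagrams by $0$'s and $+$'s which avoid a single
pattern.

Lam and Williams \cite{LW} extended $\Le$-diagrams to all cominuscule
Grassmannians. Their two hardest results concern type $(D_n,n)$, the even
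orthogonal Grassmannian. One characterizes the $\Le$-diagrams by three
forbidden patterns \cite[Theorem 8.1]{LW}. The other, which we take as the
main theorem, is a bijection between the $\Le$-diagrams of maximal shape and
the atomic preference functions of length $n$ \cite[Theorem 11.11]{LW}. Their
proof of the bijection relies on the three patterns. It builds a diagram one
wire at a time by an algorithm with five cases, justifies the algorithm by a
simultaneous induction on six propositions, and then shows that every choice
was forced. We know of no other proof.

Here we reprove both results (Theorems \ref{thm:patterns} and \ref{thm:main})
by working with rows instead of wires. A row takes in a word, moves some of
its letters, and expels one of them. The $\Le$-condition amounts to two
requirements on the relative order of the incoming letters (Proposition
\ref{prop:rows}). Given the outgoing word and the expelled letter, exactly two
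rows meet these requirements: the row of $0$'s, and a row found by one pass of
bubble sort (Lemma \ref{lem:reverse}). A signed permutation therefore
determines at most one $\Le$-diagram, and the pigeonhole principle tells us
when it determines one. The odd orthogonal Grassmannian is handled in the same
way (Theorem \ref{thm:B}). We do not revisit the $\Le$-moves of \cite{LW}, nor
type $A$ and the quadrics, where short proofs already exist.

The statements, and the maps $\pi$ and $\alpha$ below, are due to Lam and
Williams. The use of wiring diagrams for positive subexpressions goes back to
\cite[\S 19]{Pos}. Our bubble sort is a form of the greedy right-to-left
construction of \cite[Lemma 3.5]{MR}. In type $B$ the relevant Bruhat interval
has also been enumerated with rook placements, by Sj\"ostrand \cite{Sjo} and
by Fink, Rajchgot and Sullivant \cite{FRS}. What we add is the row criterion
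in type $D$ and the proofs based on it. These use only the standard
description of descents of signed permutations, and no lemma of \cite{LW}.

\medskip
{\bf Organization.} Section \ref{s:Le} contains the definitions, and Section
\ref{s:rows} the row criterion. We deduce the pattern avoidance theorem in
Section \ref{s:D} and the main theorem in Section \ref{s:enum}; these two
sections are independent of each other. Section \ref{s:B} treats type $B$.

\section{\texorpdfstring{$\Le$}{Le}-diagrams}\label{s:Le}

\subsection{Signed permutations}
Let $n\geq 2$ and $[n]=\{1,\dots,n\}$. The Weyl group $W$ of type $D_n$
consists of the signed permutations $v=(v(1),\dots,v(n))$ with an even number
of negative entries. For $1\leq k<n$, right multiplication by $s_{n-k}$
exchanges the entries in positions $k$ and $k+1$. The last generator is
$s_n=\tau s_{n-1}\tau$, where right multiplication by $\tau$ negates the first
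entry. By \cite[\S 8.2]{BB},
\begin{equation}\label{eq:ascent}
vs_{n-k}>v \iff v(k)<v(k+1), \qquad vs_n>v \iff -v(1)<v(2).
\end{equation}

\subsection{Diagrams}
The \emph{staircase} has boxes $(i,j)$ for $1\leq i<j\leq n$. The row number
$i$ increases downwards, and the column number $j$ increases \emph{to the
left}. Box $(i,j)$ is labeled $s_{n-j+i}$, except that $(i,i+1)$ is labeled
$s_n$ when $n-i$ is odd. For $n=5$ the labels are
\[
\begin{array}{c|cccc}
 &5&4&3&2\\ \hline
1&s_1&s_2&s_3&s_4\\
2&s_2&s_3&s_5&\\
3&s_3&s_4&&\\
4&s_5&&&
\end{array}
\]
A \emph{shape} is a set of boxes closed under moving left and down; the
\emph{maximal shape} is the whole staircase. An \emph{$\oplus$-diagram} is a
filling of a shape by $0$'s and $+$'s. A \emph{reading order} lists the boxes
of the shape so that each precedes those to its left and those below it.

\begin{definition}[\cite{LW}]
Read the boxes of an $\oplus$-diagram $D$ in a reading order, starting with
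$v=1$. At a box labeled $s$, \emph{test} whether $vs>v$; then replace $v$ by
$vs$ if the box contains $0$, and keep $v$ if it contains $+$. We call $D$ a
\emph{$\Le$-diagram} of type $(D_n,n)$ if every test is passed.
\end{definition}

The reading order does not matter. Indeed, any two are connected by exchanges
of consecutive boxes $(i,j)$ and $(i',j')$ with $i<i'$ and $j>j'$. The labels
$s,t$ of such boxes are distinct and commute, so $vt>v$ if and only if
$vst>vs$. Unless stated otherwise, we read the rows from top to bottom, each
from right to left.

\subsection{Cells}
We recall the geometric meaning of the definition, which the proofs do not
need. Let $J=[n-1]$. The labels of a shape spell a reduced word for a minimal
coset representative $w\in W^J$, and shapes correspond bijectively to $W^J$
\cite{Pro,Ste}. The $\Le$-diagrams of this shape are the positive
distinguished subexpressions of that word, and each $v\leq w$ has exactly one
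of these \cite[Lemma 3.5]{MR}. The pairs $v\leq w$ with $w\in W^J$ index the
cells of $(G/P_J)_{\geq 0}$ \cite{Rie}. Thus $\Le$-diagrams index the cells,
and those of maximal shape index the cells in the open Schubert cell.

\section{Admissible rows}\label{s:rows}

Let $D$ be an $\oplus$-diagram of maximal shape. To \emph{pass} a word
$z=(z_i,\dots,z_n)$ through row $i$, pick up $z_i$ as the \emph{carrier} and
visit the columns $j=i+1,\dots,n$ in turn. At a $+$, exchange the carrier with
the letter in column $j$; at a $0$, do nothing. This leaves a word
$z'=(z'_{i+1},\dots,z'_n)$, and the final carrier is \emph{expelled}. If the
$+$'s lie in columns $p_1<\dots<p_r$, then the letters move along
\[
i\to p_1\to p_2\to\dots\to p_r\to\text{expelled}.
\]
Put $z^1=(1,\dots,n)$. Passing $z^i$ through row $i$ gives a word $z^{i+1}$
and an expelled letter $a_i$. We also set $a_n=z^n_n$, so that
$(a_1,\dots,a_n)$ is a permutation of $[n]$.

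\begin{definition}
Row $i$ is \emph{admissible} for a word $z=(z_i,\dots,z_n)$ of distinct
positive integers if it has no $+$, or if its $+$'s lie in columns
$p_1<\dots<p_r$ and
\begin{enumerate}
\item[(A1)] $z_{p_t}<z_j$ for all $t$ and all $j>p_t$;
\item[(A2)] $z_i<z_j$ for all $j>i$ other than $p_r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:rows}
$D$ is a $\Le$-diagram if and only if row $i$ is admissible for $z^i$ for
every $i<n$.
\end{proposition}

For the proof we restore the signs. Let $x^1=(1,\dots,n)$, and obtain
$x^{i+1}$ by negating the first letter of $x^i$ and then passing the word
through row $i$. Thus $|x^i_j|=z^i_j$.

\begin{lemma}\label{lem:test}
The test at $(i,j)$ is passed if and only if the signed carrier $c$ arriving
at this box satisfies $c<x^i_j$.
\end{lemma}

\begin{proof}
While reading row $i$, put $\tilde v=v\tau$ if $(i,i+1)$ is labeled $s_n$, and
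$\tilde v=v$ otherwise. Since $\tau$ commutes with $s_1,\dots,s_{n-2}$,
\eqref{eq:ascent} shows in both cases that box $(i,j)$ tests whether
$\tilde v(j-i)<\tilde v(j-i+1)$, and exchanges these two entries if it
contains $0$. The labels $s_{n-1}$ and $s_n$ alternate, so moving to the next
row negates the first entry of $\tilde v$. Initially
$\tilde v=(\pm1,2,\dots,n)$. Interchanging the values $1$ and $-1$ throughout
affects no comparison, so we may take the sign to be $-$. By induction, on
arrival at $(i,j)$ the first $n-i+1$ entries of $\tilde v$ are
\[
x^{i+1}_{i+1},\dots,x^{i+1}_{j-1},\ c,\ x^i_j,\dots,x^i_n ,
\]
with $c$ in position $j-i$.
\end{proof}

Call a signed word \emph{balanced} if any two of its letters have positive
sum. Of two such letters, the one of larger absolute value is positive. So if
$x^i$ is balanced, its letters are in the same relative order as those of
$z^i$.

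\begin{lemma}\label{lem:balanced}
Suppose $x^i$ is balanced. Then row $i$ is admissible for $z^i$ if and only if
it passes all its tests and $x^{i+1}$ is balanced.
\end{lemma}

\begin{proof}
Write $x=x^i$. Up to and including the first $+$, the tests read $-x_i<x_j$,
and they are passed. If there is no $+$, then $x^{i+1}$ is a subword of $x$
and we are done. Otherwise the remaining tests read $x_{p_t}<x_j$ for
$p_t<j\leq p_{t+1}$, where $p_{r+1}=n$. Together these are equivalent to (A1).
The letters of $x^{i+1}$ are $-x_i$ and the $x_j$ with $j>i$, $j\neq p_r$.
Hence $x^{i+1}$ is balanced if and only if (A2) holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rows}]
The word $x^1$ is balanced. If all rows are admissible, Lemma
\ref{lem:balanced} shows inductively that all tests are passed.

Conversely, suppose all tests are passed. By Lemma \ref{lem:test}, each
exchange raises the carrier and lowers the letter in its column. Let
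$i\leq j<l$, and let $c$ be the carrier arriving at $(j,l)$. Then
\[
-x^i_j\ \leq\ -x^j_j\ \leq\ c\ <\ x^j_l\ \leq\ x^i_l .
\]
So every $x^i$ is balanced, and Lemma \ref{lem:balanced} applies to every row.
\end{proof}

\section{Pattern avoidance in type \texorpdfstring{$(D_n,n)$}{(Dn,n)}}
\label{s:D}

\begin{theorem}[{\cite[Theorem 8.1]{LW}}]\label{thm:patterns}
An $\oplus$-diagram $D$ of any shape is a $\Le$-diagram if and only if it
contains none of the following patterns:
\begin{enumerate}
\item[(P1)] $D(h,b)=0$ and $D(h,l)=D(k,b)=+$, where $h<k<b<l$;
\item[(P2)] $D(h,k)=0$ and $D(h,l)=D(k,b)=+$, where $h<k<l<b$;
\item[(P3)] $D(h,k)=0$ and $D(h,b)=D(g,l)=D(k,b)=+$, where $h<g<k<b<l$.
\end{enumerate}
\end{theorem}

These are the three conditions of \cite{LW} in coordinates: the box $(h,k)$
has $d=k-h-1$ boxes beneath it, so the row $d+1$ steps further down is row
$k$. In each pattern we call $(k,b)$ the \emph{foot}.

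For $D$ of maximal shape, let $I^i_j=\{l>j : z^i_l<z^i_j\}$. Row $k$ is
admissible if and only if each of its $+$'s, say $(k,b)$, satisfies
\begin{equation}\label{eq:foot}
I^k_b=\emptyset \quad\text{and}\quad I^k_k\subseteq\{b\}.
\end{equation}
This restates (A1) and (A2), since for $r\geq2$ they give
$z_k<z_{p_1}<z_{p_r}$ and hence $I^k_k=\emptyset$.

\begin{lemma}\label{lem:inv}
Suppose rows $1,\dots,i$ are admissible, and let $j>i$. If $D(i,j)=+$, then
$I^i_j=I^{i+1}_j=\emptyset$. If $D(i,j)=0$ and the $+$'s to its left lie in
columns $q_1<\dots<q_s$, then
\[
I^{i+1}_j=I^i_j\cup\{q_1\}\cup\{q_{t+1} : t<s,\ q_t\in I^i_j\}.
\]
When $s=0$ this means $I^{i+1}_j=I^i_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:balanced}, row $i$ passes its tests and we may compute both
sets from the signed words. Write $x=x^i$. If $D(i,j)=+$, then $x_j$ is the
least of $x_j,\dots,x_n$ by (A1). Column $j$ receives a still smaller letter,
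while the later columns receive letters from this list. If $D(i,j)=0$, then
$x_j$ stays in place and no letter in a later column increases. Column $q_1$
receives the carrier that crossed column $j$, which is less than $x_j$, and
column $q_{t+1}$ receives $x_{q_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:patterns}]
Extend $D$ to the maximal shape by filling the missing boxes with $+$'s. We
may read these boxes first, while $v=1$, so the $\Le$-property is unaffected.
No pattern is created, because every pattern lies weakly below and weakly to
the left of its $0$. So assume $D$ has maximal shape. By Proposition
\ref{prop:rows} and induction on $k$, it suffices to prove the following: if
rows $1,\dots,k-1$ are admissible, then a $+$ at $(k,b)$ satisfies
\eqref{eq:foot} exactly when it is not the foot of a pattern.

Call a $0$ \emph{restricted} if there is a $+$ to its left. By Lemma
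\ref{lem:inv}, for $j\geq k$ we have
$\emptyset=I^1_j\subseteq\dots\subseteq I^k_j$. These sets change only at
restricted $0$'s of column $j$, and after such a $0$ they contain the column
of the nearest $+$ to its left. In particular, $I^k_b\neq\emptyset$ exactly
when $(k,b)$ is the foot of (P1). Assume from now on that $I^k_b=\emptyset$.

Consider a restricted $0$ in column $k$, and let $l\in I^k_k$ be the column of
the nearest $+$ to its left. Then $l\leq b$, since column $b$ has no
restricted $0$ above row $k$. If $l<b$, then (P2) occurs with foot $(k,b)$,
and \eqref{eq:foot} fails. So assume $l=b$ for every restricted $0$ in column
$k$; this excludes (P2). If there is no such $0$, then $I^k_k=\emptyset$ and
(P3) is excluded as well.

Otherwise let $(h,k)$ be the highest one, so that $I^{h+1}_k=\{b\}$. By Lemma
\ref{lem:inv}, $D(g,k)=0$ for $h<g<k$. Whenever this $0$ is restricted we have
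$q_1=b$, so the first enlargement of the set $\{b\}$ happens precisely when a
column $q_2$ exists. Thus $I^k_k\neq\{b\}$ if and only if some row $g$ with
$h<g<k$ has a $+$ to the left of column $b$. This says that $(k,b)$ is the
foot of (P3).
\end{proof}

\section{Enumeration of cells}\label{s:enum}

A \emph{preference function} of length $n$ is a word $f=(f_1,\dots,f_n)$ whose
set of letters is $[k]$ for some $k$. It \emph{splits at} $r\in[n-1]$ if each
of $f_1,\dots,f_r$ is smaller than each of $f_{r+1},\dots,f_n$. It is
\emph{atomic} if it splits nowhere.

\begin{theorem}[{\cite[Theorem 11.11]{LW}}]\label{thm:main}
The type $(D_n,n)$ $\Le$-diagrams of maximal shape are in bijection with the
atomic preference functions of length $n$.
\end{theorem}

The bijection passes through signed permutations. Let $J_n$ be the set of
signed permutations $\pi$ of $[n]$, with any number of negative entries, such
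that $\pi(n)<0$ and $\pi(i)\leq i$ for all $i$. We say $\pi$ \emph{splits at}
$r\in[n-1]$ if $\pi(r)<0$ and $\{|\pi(1)|,\dots,|\pi(r)|\}=[r]$. For a diagram
$D$ of maximal shape, define $\pi_D$ by
\[
\pi_D(i)=\begin{cases}
a_i&\text{if $i<n$ and row $i$ has no $+$,}\\
-a_i&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:bij}
The map $D\mapsto\pi_D$ is a bijection from the $\Le$-diagrams of maximal
shape to the elements of $J_n$ which split nowhere.
\end{proposition}

\begin{lemma}\label{lem:alpha}
There is a bijection $\alpha$ from $J_n$ to the preference functions of length
$n$ such that $\pi$ and $\alpha(\pi)$ split at the same places.
\end{lemma}

Theorem \ref{thm:main} follows at once from these two statements. The
resulting bijection $D\mapsto\alpha(\pi_D)$ is the map $\Phi$ of \cite{LW}:
our letters follow their wires, from the northern border to the western one.

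\subsection{Inverse bijection}

\begin{lemma}\label{lem:reverse}
Let $i<n$, and let $z'_{i+1},\dots,z'_n,a$ be distinct elements of $[n]$.
There are exactly two ways to choose a word $z$ and a filling of row $i$
admissible for $z$, so that passing $z$ through the row leaves $z'$ and expels
$a$. In the first the row has no $+$, and $z_i=a$. In the second the row has a
$+$, and $z_i=\min z'$. In both, if $z'_j\leq j$ for all $j>i$, then
$z_j\leq j$ for all $j>i$.
\end{lemma}

\begin{proof}
A row with no $+$ forces $z=(a,z'_{i+1},\dots,z'_n)$, and is admissible.

Now consider a row whose first $+$ is in column $p$. Then $z_i=z'_p$, and
$z_j=z'_j$ for $i<j<p$. The letters of $z'$ are $z_i$ and the $z_j$ with
$j>i$, $j\neq p_r$. So (A2) says exactly that $z'_p=\min z'$, which determines
$p$.

For $j\geq p$ let $c_j$ be the carrier leaving column $j$; thus $c_p=z_p$ and
$c_n=a$. Condition (A1) is equivalent to $c_{j-1}<z_j$ for all $j>p$. The pair
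$(c_{j-1},z_j)$ equals $(c_j,z'_j)$ at a $0$, and $(z'_j,c_j)$ at a $+$. So
(A1) holds if and only if, for all $j>p$,
\begin{equation}\label{eq:bubble}
c_{j-1}=\min(c_j,z'_j),\qquad z_j=\max(c_j,z'_j).
\end{equation}
Taking $j=n,n-1,\dots,p+1$, we find exactly one solution; it has a $+$ in
column $j$ when $z'_j<c_j$.

Finally, $c_j=\min(z'_{j+1},\dots,z'_n,a)$ is the least of $n-j+1$ distinct
elements of $[n]$, so $c_j\leq j$. Each $z_j$ with $j>i$ is either $z'_j$ or
$c_j$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bij}]
Let $\pi$ be any signed permutation with $\pi(n)<0$. Start from
$z^n=(|\pi(n)|)$ and apply Lemma \ref{lem:reverse} for $i=n-1,\dots,1$ with
$a=|\pi(i)|$, choosing the row without a $+$ exactly when $\pi(i)>0$. This
produces a diagram $D$ and words $z^i$, where $z^i$ has the letters
$|\pi(i)|,\dots,|\pi(n)|$. By Proposition \ref{prop:rows}, $D$ is the only
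candidate for a $\Le$-diagram mapping to $\pi$, and it is one if and only if
$z^1=(1,\dots,n)$.

We claim that $z^1=(1,\dots,n)$ if and only if
\begin{equation}\label{eq:low}
z^i_i\leq i\quad\text{for all } i<n.
\end{equation}
Passing through a row moves letters only to columns with larger numbers, so
\eqref{eq:low} is necessary. Conversely, \eqref{eq:low} and the last assertion
of Lemma \ref{lem:reverse} give $z^i_j\leq j$ for all $j\geq i$, by descending
induction on $i$. For $i=1$ this forces $z^1=(1,\dots,n)$.

It remains to interpret \eqref{eq:low}. If $\pi(i)>0$, then $z^i_i=\pi(i)$,
and the condition is $\pi(i)\leq i$. If $\pi(i)<0$, then $z^i_i$ is the least
of $|\pi(i+1)|,\dots,|\pi(n)|$. This exceeds $i$ exactly when these numbers
are $i+1,\dots,n$ in some order, that is, when $\pi$ splits at $i$.
\end{proof}

\subsection{Preference functions}

\begin{proof}[Proof of Lemma \ref{lem:alpha}]
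Let $f$ be a preference function with $k$ distinct letters. Let
$m_1<\dots<m_k$ be the positions where a letter occurs for the first time, and
$l_1<\dots<l_k$ those where a letter occurs for the last time. Put
$m_{k+1}=n+1$, and define
\begin{align*}
\pi(q-1)&=p &&\text{if $p<q$ are consecutive occurrences of a letter,}\\
\pi(m_{t+1}-1)&=-l_{f(m_t)} &&\text{for } t\in[k],
\end{align*}
where $f(m)$ stands for $f_m$. Each position and each absolute value in $[n]$
is used once, and $\pi\in J_n$.

Conversely, let $\pi\in J_n$ have $k$ negative entries. The $n-k$ arcs
$\pi(i)\to i+1$, for $\pi(i)>0$, are increasing and have distinct starting
points and distinct endpoints. They therefore divide $[n]$ into $k$ increasing
paths. These begin at $1$ and at the $i+1$ with $i<n$ and $\pi(i)<0$, and they
end at the absolute values of the negative entries. Order the paths by their
first elements. Give all positions on the $t$-th path the same letter, namely
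the rank in absolute value of the $t$-th negative entry of $\pi$ among all
negative entries. The resulting word is $\alpha(\pi)$, and the two
constructions are mutually inverse.

Neither $f$ nor $\pi$ can split at $r$ unless $r+1=m_{t+1}$ for some $t$, so
assume this. Among $\pi(1),\dots,\pi(r)$, the positive entries are at most
$r$, and the negative ones are $-l_{f(m_1)},\dots,-l_{f(m_t)}$. Hence $\pi$
splits at $r$ if and only if $l_{f(m_s)}\leq r$ for all $s\leq t$. Only $t$
letters occur in the first $r$ positions of $f$, so $l_{t+1}>r$. The condition
is therefore that $\{f(m_1),\dots,f(m_t)\}=[t]$ and $l_t\leq r$. In other
words, the letters in the first $r$ positions are $1,\dots,t$, and none of
them occurs later. This says that $f$ splits at $r$.
\end{proof}

\subsection{Example}
The atomic preference function $f=(3,4,1,2,4)$ corresponds to
$\pi=(-4,-5,-1,2,-3)$. Starting from $z^5=(3)$, we fill in the following table
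from the bottom up. Its last four columns form the $\Le$-diagram of $f$.
\[
\begin{array}{c|r|r|cccc}
i&\pi(i)&z^i&5&4&3&2\\ \hline
1&-4&1\,2\,3\,4\,5&0&+&+&+\\
2&-5&1\,2\,3\,5&+&+&0&\\
3&-1&2\,1\,3&0&+&&\\
4&2&2\,3&0&&&
\end{array}
\]

\section{Type \texorpdfstring{$(B_n,n)$}{(Bn,n)}}\label{s:B}

Now $W$ is the group of all signed permutations, $s_n=\tau$, and $vs_n>v$ if
and only if $v(1)>0$ \cite[\S 8.1]{BB}. The staircase has boxes $(i,j)$ for
$1\leq i\leq j\leq n$, labeled $s_{n-j+i}$. Shapes and $\Le$-diagrams are
defined as before.

\begin{theorem}[{\cite[Theorems 6.1 and 11.7]{LW}}]\label{thm:B}
An $\oplus$-diagram of type $(B_n,n)$ is a $\Le$-diagram if and only if no
restricted $0$ lies above a $+$ or in a diagonal box $(i,i)$. The
$\Le$-diagrams of maximal shape with a given entry in box $(n,n)$ are in
bijection with the preference functions of length $n$.
\end{theorem}

\begin{proof}
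As in Theorem \ref{thm:patterns}, we may assume the shape is maximal. Define
$z^i$ and $a_i$ as before, ignoring the diagonal boxes. Follow the proof of
Lemma \ref{lem:test} with $\tilde v=v$. Box $(i,i)$ tests whether $x^i_i>0$,
and the carrier starts as $-x^i_i$ if this box contains $0$ and as $x^i_i$ if
it contains $+$. The other tests are unchanged.

In a $\Le$-diagram the letter in each column can only decrease, and it is
positive on reaching the diagonal. So $D$ is a $\Le$-diagram if and only if
every row passes its tests and leaves a word of positive letters. For a
positive incoming word, this happens exactly when the row either has no $+$,
or has a $+$ on the diagonal and satisfies (A1) with $p_1=i$. Call such rows
admissible. Lemma \ref{lem:inv} holds for them with the same proof. Hence, if
the earlier rows are admissible, a $+$ at $(k,b)$ satisfies (A1) exactly when
there is no restricted $0$ above it. The first assertion follows.

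Given $z'$ and $a$, there are again two admissible ways to undo row $i$, now
including $i=n$. One has no $+$, and $z_i=a$. The other is given by
\eqref{eq:bubble} with $p=i$, and has $z_i=c_i\leq i$. The last assertion of
Lemma \ref{lem:reverse} holds as before. Put $\pi_D(i)=a_i$ if row $i$ has no
$+$, and $\pi_D(i)=-a_i$ otherwise. In the proof of Proposition
\ref{prop:bij}, condition \eqref{eq:low} is now automatic when $\pi(i)<0$. So
$D\mapsto\pi_D$ is a bijection onto the signed permutations with
$\pi(i)\leq i$ for all $i$. The sign of $\pi(n)$ is unconstrained and records
the entry in box $(n,n)$. Making this sign negative gives an element of $J_n$,
and Lemma \ref{lem:alpha} completes the proof.
\end{proof}

\end{document}
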